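\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\we}{\mathrm{W}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The local converse theorem for Langlands parameters]{A short proof of the local converse theorem for Langlands parameters}
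\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split connected reductive group over a non Archimedean local field, with acceptable dual group. Matringe proved that the generic Langlands parameters of $G$ are determined by their twisted gamma factors. We give a short proof of this theorem. Its key step replaces the image of Frobenius by an element of finite order, after which the definition of acceptability applies directly. Neither the classification of acceptable groups nor the Langlands classification of parameters is used. Representations of $\GL_n$ enter only to obtain the bound on the dimension of the twists.
\end{abstract}

\maketitle

\section{Introduction}

Over a non Archimedean local field $F$, a generic representation of $\GL_n(F)$ can be recovered from its gamma factors twisted by representations of smaller general linear groups. This goes back to \cite{JL} for $n=2$ and to \cite{JPSS79} for $n=3$. Henniart \cite{He93} proved it for all $n$, and Chai \cite{Chai} and Jacquet and Liu \cite{JLiu} showed that twists by $\GL_k(F)$ with $k\leq n/2$ are enough.

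Matringe \cite{Mat} studied the same problem for the Langlands parameters of a split group $G$. He proved a converse theorem whenever the dual group $\hG$ is acceptable in the sense of Larsen \cite{Lar}, that is, whenever homomorphisms from a finite group to $\hG$ which are conjugate element by element are conjugate. Related results are in \cite{GS} for $\mathrm{G}_2$, in \cite{CG} for the unacceptable group $\mathrm{Spin}_7$, and in \cite{AS} for questions of sharpness. The aim of this paper is to simplify the proof of Matringe's theorem. We know of no earlier proof other than his.

The difficulty is that acceptability concerns finite groups, whereas a parameter usually has infinite image. In \cite[Sections 4 and 5]{Mat} it is overcome in several stages. Results of Silberger and Zink \cite{SZ} split a parameter into a hyperbolic part and a bounded part with values in a Levi subgroup. Elementwise conjugacy and acceptability are then both shown to descend to this Levi subgroup. Finally the bounded parts are handled by Yu's theorem \cite{Yu} that acceptable connected compact groups are strongly acceptable, which is a consequence of their classification.

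We replace all of these stages by one observation. Conjugating one parameter into another means solving linear equations in a matrix $g\in\hG$. These equations do not change when the pair of Frobenius images is replaced by a sufficiently general element of finite order in the Zariski closure of the group that it generates. Together with inertia, this element generates a finite group. This proves the following key result of \cite{Mat}, whose terms are recalled in Section \ref{sec prel}.

\begin{thm*}
Let $\hG$ be acceptable. A semi-simple homomorphism $\varphi:\we_F\to\hG$ is determined up to conjugacy by the isomorphism classes of the representations $r\circ\varphi$, for $r$ an algebraic representation of $\hG$. The same holds among generic homomorphisms $\WD_F\to\hG$.
\end{thm*}

The converse theorem itself, \cite[Theorem 6.3]{Mat}, is Theorem \ref{thm main} below. To reach it we read the multiplicities of a representation of $\we_F$ from the zeros and poles of its twisted gamma factors. So its first part needs neither the local Langlands correspondence nor a converse theorem for $\GL_n$. Its second part bounds the dimension of the twists. There we use these two results, as \cite{Mat} does, but only for cuspidal representations. Some input of this kind is unavoidable: for $\hG=\SL_2(\BC)$ the second part is the Galois form of the converse theorem for $\GL_2$ with trivial central character. No result of \cite{Mat} is used.

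The new ingredient is the proof of Theorem \ref{thm key}. It has relatives in the compact setting: Yu takes the closure of the image of a pair of homomorphisms in \cite[Lemma 2.4]{Yu}, and replaces an abelian group by a torsion subgroup with the same centralizer in \cite[Lemma 2.3]{Yu}. The other ingredients are known, and we include their short proofs. Lemma \ref{lm gen} is the open orbit argument of \cite[Proposition 6.10]{DHKM}. Recovering a representation from the poles of its twisted local factors is an idea used by Henniart in \cite{He02}, and Proposition \ref{prop sharp} is a Galois analogue of the reduction to cuspidal representations in \cite[Section 2.4]{JNS}. Lemma \ref{lm st} is essentially \cite[Corollary 6.6]{St}.

\section{Preliminaries}\label{sec prel}

The field $F$ has arbitrary characteristic and residual cardinality $q$. Its Weil group is $\we_F=I_F\rtimes\Fr^{\BZ}$, where $I_F$ is the inertia group and $\Fr$ is a geometric Frobenius. We write $\nu$ for the unramified character with $\nu(\Fr)=q^{-1}$, and put $\WD_F=\we_F\times\SL_2(\BC)$. Throughout, $G$ is a split connected reductive group over $F$, so that we may replace ${}^LG=\hG\times\we_F$ by $\hG$. The Lie algebra of $\hG$ is $\hg$, and $\sim$ means conjugacy under $\hG$. Representations of $\hG$ are algebraic. Those of $\we_F$ are complex, continuous, finite dimensional and semi-simple.

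\subsection{Parameters and local factors}

The facts in this subsection are standard, see \cite[Sections 3 and 4]{Tate} and \cite[Section 2]{GR}. A homomorphism $\varphi:\we_F\to\hG$ is \emph{semi-simple} if it is continuous and takes semi-simple values. In this case $\varphi(I_F)$ is finite, and $r\circ\varphi$ is semi-simple for every representation $r$ of $\hG$. A homomorphism $\phi:\WD_F\to\hG$ is \emph{admissible} if it is semi-simple on $\we_F$ and algebraic on $\SL_2(\BC)$. Its \emph{Weil--Deligne parameter} is the pair $(\varphi,N)$ given by
\[
\varphi(w)=\phi\left(w,\begin{pmatrix}\nu(w)^{1/2}&0\\0&\nu(w)^{-1/2}\end{pmatrix}\right),\qquad
N=d\phi\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The homomorphism $\varphi$ is semi-simple, and $\Ad(\varphi(w))N=\nu(w)N$. The conjugacy class of $(\varphi,N)$ determines that of $\phi$ (\cite[Proposition 2.2]{GR}).

Fix a non trivial additive character $\psi$ of $F$. When $\phi$ has values in $\GL(V)$, its local factors are
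\[
L(s,\phi)=\det\left(1-q^{-s}\varphi(\Fr)\mid(\ker N)^{I_F}\right)^{-1},\qquad
\gamma(s,\phi,\psi)=\epsilon(s,\phi,\psi)\frac{L(1-s,\phi^\vee)}{L(s,\phi)},
\]
where the epsilon factor has neither zeros nor poles. They are multiplicative in direct sums. The gamma factor does not depend on $N$:
\begin{equation}\label{eq noN}
\gamma(s,\phi,\psi)=\gamma(s,\varphi,\psi).
\end{equation}

\subsection{Generic parameters}

An admissible $\phi:\WD_F\to\hG$ is \emph{generic} if $L(s,\Ad\circ\phi)$ has no pole at $s=1$.

\begin{lem}\label{lm gen}
Let $\phi_1,\phi_2$ be generic, with Weil--Deligne parameters $(\varphi_i,N_i)$. If $\varphi_1\sim\varphi_2$, then $\phi_1\sim\phi_2$.
\end{lem}

\begin{proof}
We may assume that $\varphi_1=\varphi_2=\varphi$. Let $\hg_k$ be the subspace of $\hg$ on which $\Ad\circ\varphi$ acts by $\nu^k$. The centralizer $Z$ of $\varphi$ has Lie algebra $\hg_0$ and acts on $\hg_1$, which contains $N_1$ and $N_2$. By the formula for the $L$-factor, genericity says that $\ad(N_i):\hg_{-1}\to\hg_0$ is injective. A non degenerate invariant form on $\hg$ puts $\hg_k$ and $\hg_{-k}$ in duality, so by transposition $\ad(N_i):\hg_0\to\hg_1$ is surjective. Hence the $Z$-orbits of $N_1$ and $N_2$ are both Zariski open in the vector space $\hg_1$. They therefore meet, and $(\varphi,N_1)\sim(\varphi,N_2)$.
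\end{proof}

\section{A consequence of the zeros and poles of gamma factors}

For representations $V$ and $\tau$ of $\we_F$ with $\tau$ irreducible, let $[V:\tau]$ be the multiplicity of $\tau$ in $V$.

\begin{lem}\label{lm mult}
One has
\[
[V:\tau]=\sum_{k\geq0}\ord_{s=0}\gamma\left(s,V\otimes(\nu^k\tau)^\vee,\psi\right).
\]
In particular the twisted gamma factors of $V$ determine $V$.
\end{lem}

\begin{proof}
Let $U$ be a representation of $\we_F$. At $s=0$, the factor $L(s,U)$ has a pole of order $[U:\mathbf{1}]$, and $L(1-s,U^\vee)$ has a pole of order $[U^\vee:\nu^{-1}]=[U:\nu]$. Taking $U=V\otimes(\nu^k\tau)^\vee$, we see that the $k$-th term of the sum is $[V:\nu^k\tau]-[V:\nu^{k+1}\tau]$. The $\nu^k\tau$ have distinct determinants, so only finitely many of them occur in $V$, and the sum telescopes.
\end{proof}

The rest of this section serves only for Case (2) of Theorem \ref{thm main}. We quote the following result.

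\begin{thm}[\cite{JLiu}, \cite{Chai}]\label{thm JL}
Let $\sigma_1,\sigma_2$ be irreducible representations of $\we_F$ of dimension $m\geq2$, with the same determinant. If $\gamma(s,\sigma_1\otimes\tau,\psi)=\gamma(s,\sigma_2\otimes\tau,\psi)$ for all irreducible $\tau$ of dimension at most $\lfloor m/2\rfloor$, then $\sigma_1\simeq\sigma_2$.
\end{thm}

This is the cuspidal case of \cite[Theorem 1.3]{JLiu}, in which cuspidal twists suffice by multiplicativity. We have stated it through the local Langlands correspondence (\cite{LRS}, \cite{HT}, \cite{He00}). The latter is a bijection from irreducible $k$-dimensional representations of $\we_F$ to cuspidal representations of $\GL_k(F)$, which takes determinants to central characters and preserves gamma factors of pairs.

\begin{prop}\label{prop sharp}
Let $d\geq1$, and let $V_1,V_2$ be representations of $\we_F$ with the same determinant and the same dimension, at most $2d+1$. If $\gamma(s,V_1\otimes\tau,\psi)=\gamma(s,V_2\otimes\tau,\psi)$ for all irreducible $\tau$ of dimension at most $d$, then $V_1\simeq V_2$.
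\end{prop}

\begin{proof}
By Lemma \ref{lm mult} we can write $V_i\simeq U\oplus\sigma_i$, where $U$ does not depend on $i$ and all constituents of $\sigma_i$ have dimension at least $d+1$. As $\dim V_i\leq 2d+1$, the $\sigma_i$ are either both zero, or both irreducible of the same dimension $m$ with $2\leq m\leq 2d+1$. In the latter case we cancel the determinant and the gamma factors of $U$, and apply Theorem \ref{thm JL}.
\end{proof}

\section{Acceptable groups and elements of finite order}

\begin{df}
Two homomorphisms $p_1,p_2:\Gamma\to\hG$ are locally conjugate if $p_1(x)\sim p_2(x)$ for each $x\in\Gamma$. The group $\hG$ is acceptable if, for every finite group $\Gamma$, locally conjugate homomorphisms $\Gamma\to\hG$ are conjugate.
\end{df}

When $\hG$ is semi-simple, we call an irreducible representation \emph{fundamental} if its highest weight is non zero and is not a sum of two non zero dominant weights of $\hG$. There are finitely many of them, by Gordan's lemma. They are the usual ones when $\hG$ is simply connected, and for $\SO_{2l+1}(\BC)$ they are the first $l$ exterior powers of the standard representation.

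\begin{lem}\label{lm st}
Semi-simple elements of $\hG$ on which all irreducible characters agree are conjugate. If $\hG$ is semi-simple, every irreducible character is a polynomial in the fundamental ones.
\end{lem}

\begin{proof}
Every semi-simple element is conjugate into a fixed maximal torus $\hT$. By highest weight theory the irreducible characters $\chi_\lambda$ span the Weyl invariants of $\BC[\hT]$, and these separate the Weyl orbits. For the second assertion, if $\lambda=\mu+\mu'$ with $\mu,\mu'$ dominant and non zero, then $\chi_\mu\chi_{\mu'}-\chi_\lambda$ is a sum of characters $\chi_\kappa$ with $\kappa<\lambda$. We conclude by induction on the pairing of $\lambda$ with the sum of the positive coroots.
\end{proof}

We come to the key step.

\begin{thm}\label{thm key}
Let $\hG$ be acceptable, and let $\varphi_1,\varphi_2:\we_F\to\hG$ be semi-simple homomorphisms such that $\chi\circ\varphi_1=\chi\circ\varphi_2$ for every irreducible character $\chi$ of $\hG$. Then $\varphi_1\sim\varphi_2$.
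\end{thm}

\begin{proof}
Embed $\hG$ in some $\GL(V)$, and let $\hG\times\hG$ act linearly on $\End(V)$ by $(x_1,x_2)\cdot g=x_2gx_1^{-1}$. Put
\[
\Phi=(\varphi_1,\varphi_2),\qquad A=\Phi(I_F),\qquad f=\Phi(\Fr).
\]
We must find an element of $\hG\subset\End(V)$ fixed by $A$ and by $f$.

Let $D$ be the Zariski closure of $f^{\BZ}$. It normalizes the finite group $A$, since $f$ does. As $f$ is semi-simple, $D$ is a closed subgroup of a torus. So its elements of finite order are Zariski dense in it, and $\End(V)$ is a direct sum of weight spaces for $D$. The finitely many non trivial weights $\lambda$ which occur all satisfy $\lambda(f)\neq1$, because $f^{\BZ}$ is dense in $D$. This is an open condition, so there is $t\in D$ \emph{of finite order} with $\lambda(t)\neq1$ for all of them. Thus
\begin{equation}\label{eq fix}
\text{every element of $\End(V)$ fixed by $t$ is fixed by $D$.}
\end{equation}

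The group $\Gamma=A\,t^{\BZ}$ is finite. The equations $\chi(x_1)=\chi(x_2)$ hold on $\Phi(\we_F)=Af^{\BZ}$, hence on its Zariski closure $AD$, hence on $\Gamma$. Elements of finite order are semi-simple, so by Lemma \ref{lm st} the two projections $\Gamma\to\hG$ are locally conjugate. By acceptability they are conjugate, which means that some $g\in\hG$ is fixed by $\Gamma$. This $g$ is fixed by $A$, and by $f$ thanks to \eqref{eq fix}.
\end{proof}

This is the first assertion of the theorem in the introduction. The second follows from Lemma \ref{lm gen}, since $r\circ\phi_1\simeq r\circ\phi_2$ implies $r\circ\varphi_1\simeq r\circ\varphi_2$.

\section{The converse theorem}

\begin{thm}\label{thm main}
Let $G$ be split, with $\hG$ acceptable. Let $\phi_1,\phi_2:\WD_F\to\hG$ be admissible, with Weil--Deligne parameters $(\varphi_i,N_i)$. Suppose that
\[
\gamma(s,(r\circ\phi_1)\otimes\tau,\psi)=\gamma(s,(r\circ\phi_2)\otimes\tau,\psi)
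\]
for all pairs $(r,\tau)$ in one of the following two families.
\begin{enumerate}
\item $r$ is an irreducible representation of $\hG$, and $\tau$ is an irreducible representation of $\we_F$.
\item ($G$ being semi-simple.) $r$ is a fundamental representation of $\hG$, and $\tau$ is an irreducible representation of $\we_F$ of dimension at most $d=\lfloor n/2\rfloor$, where $n$ is the largest dimension of a fundamental representation.
\end{enumerate}
Then $\varphi_1\sim\varphi_2$. If moreover $\phi_1$ and $\phi_2$ are generic, then $\phi_1\sim\phi_2$.
\end{thm}

\begin{proof}
By \eqref{eq noN}, the hypothesis holds with $\varphi_i$ in place of $\phi_i$. In Case (1), Lemma \ref{lm mult} gives $r\circ\varphi_1\simeq r\circ\varphi_2$ for every irreducible $r$. In Case (2), a fundamental $r$ has trivial determinant and $2\leq\dim r\leq n\leq 2d+1$, so Proposition \ref{prop sharp} gives $r\circ\varphi_1\simeq r\circ\varphi_2$ for every fundamental $r$. In both cases $\chi\circ\varphi_1=\chi\circ\varphi_2$ for every irreducible character $\chi$, using Lemma \ref{lm st} in Case (2). Theorem \ref{thm key} now gives $\varphi_1\sim\varphi_2$, and Lemma \ref{lm gen} gives the last assertion.
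\end{proof}

\begin{rem}
Theorem \ref{thm main} contains \cite[Theorem 6.3]{Mat}. Our pairs $(r,\tau)$ are among those allowed there, on extending $r$ trivially to ${}^LG$ and $\tau$ trivially to $\WD_F$. Case (2) is stated there under a simple connectedness hypothesis. Our version covers it whether this hypothesis is placed on $G$ or on $\hG$.
\end{rem}

We end with two remarks on the hypotheses, which play no role in the proof.

\begin{rem}
In the proof of Theorem \ref{thm key} one may choose $t$ in the open subset $fD^0$ of $D$. The connected group $D^0$ centralizes $A$, so $\iota\Fr^k\mapsto\Phi(\iota)t^k$, for $\iota\in I_F$, is then a continuous homomorphism from $\we_F$ onto $\Gamma$. Hence acceptability is needed only for the Galois groups of finite extensions of $F$. This weaker condition is also necessary for Case (1), since locally conjugate parameters have the same twisted gamma factors.
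\end{rem}

\begin{rem}
The extension to quasi-split groups proposed in \cite[Conjecture 6.1]{Mat} fails for some tori, although their duals are acceptable. Let $T$ be the norm one torus of a biquadratic extension of $F$ with Galois group $\Delta$, so that $\hT=(\BC^\times)^\Delta/\BC^\times$. By Shapiro's lemma, $H^1(\Delta',\hT)\simeq H^2(\Delta',\BC^\times)$ for every subgroup $\Delta'$ of $\Delta$. This group is zero when $\Delta'$ is cyclic, and has order two when $\Delta'=\Delta$. Inflate the non trivial class to a cocycle $c$ of $\we_F$. The parameters $w\mapsto(c(w),w)$ and $w\mapsto(1,w)$ are conjugate element by element, so they have the same twisted gamma factors. They are not conjugate, since inflation is injective on $H^1$.
\end{rem}

\end{document}
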